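\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\def\proof{\noindent\hspace{2em}{\it Proof: }}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\allowdisplaybreaks

\begin{document}
\title{The GDoF Region of $3$ User Parallel and Vector\\ Gaussian Interference Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sun and Jafar found the sum generalized degrees of freedom (GDoF) of parallel Gaussian interference networks in which treating interference as noise is optimal on every sub-channel, subject to an invertibility condition. Outside this regime, both interference alignment and coding across sub-channels may be needed. We characterize the entire GDoF region of $3$ user parallel networks, for any number of sub-channels, all link strengths and almost all gains. The region is given by a finite linear program, with one variable for each type of alignment chain. The characterization extends to arbitrary channel matrices, of any size, rank and structure, as long as each link carries one generic scalar factor. The outer bound places independent copies of a code along a path and shows that certain conditional mutual informations form a feasible point of the program. Finally, we show that for arbitrary matrices the result cannot be extended to more users. With $4$ users, membership in the GDoF region is undecidable.
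\end{abstract}

\section{Introduction}

Wireless links usually span several frequency bands, and an interferer that is weak in one band may be strong in another. The generalized degrees of freedom (GDoF) of parallel interference networks describe, to first order, what this diversity is worth. Building on the condition of Geng et al.~\cite{Geng} for the optimality of treating interference as noise (TIN), Sun and Jafar \cite{SunJafar} showed that separate TIN achieves the sum-GDoF when every sub-channel is TIN optimal and invertible. They also observed that, already with $3$ users, the sum bounds do not describe the region achieved by separate TIN. Parallel networks are in general inseparable \cite{CJinsep}, and their work leaves a larger question behind it. What is the GDoF region when the sub-channels are arbitrary, and how should one code across them?

With $2$ users the answer is known. Splitting each message into a common and a private part is approximately optimal for all channel matrices \cite{ETW,TT,KV}. With $3$ or more users interference must be aligned \cite{CJ,Motahari}, and the available characterizations need special structure. They cover symmetric strengths \cite{JV}, strengths that depend only on the receiver \cite{Chen}, and many-to-one, one-to-many and cyclic topologies \cite{BPT,ZhouYu}. For $3$ users with multiple antennas, there are results for generic full rank or rank deficient links of equal strength \cite{WGJ,Zeng}, and for partially asymmetric strengths \cite{Bae}. Stotz and B\"olcskei \cite{SB}, following Wu et al.~\cite{WSV}, express the degrees of freedom of almost all vector networks as a supremum over input distributions, and show that almost all parallel networks with equally strong links are separable. None of these results covers sub-channels with arbitrary strengths.

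We answer the question for $3$ users. The six cross links form a hexagon, and a walk along the hexagon describes a sequence of symbols, each aligned with the next. These walks are the alignment chains of Wang et al.~\cite{WGJ} and the alignment paths of Bresler et al.~\cite{BCT}. We attach to each chain a covariance matrix, which generalizes the private covariance of \cite{KV} and sets the power of each symbol on each sub-channel. The main result is that superposing chains is GDoF optimal. Nothing in the proof requires diagonal matrices, so we state it for vector networks.

The main new idea is in the outer bound. A system of linear maps along a path decomposes into intervals. This is Gabriel's theorem, in the form used in zigzag persistence \cite{CdS}, and it suggests why chains should suffice for linear schemes. We show that an \emph{arbitrary} code has a numerical decomposition of the same kind. The weight of an interval is the mutual information between its two ends, given the interference observed between them. These weights are non-negative, and a superposition of chains with these weights does as well as the code.

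With $4$ users the cross links no longer form a single cycle. We show that the GDoF region of vector networks is then undecidable. Undecidability is known for network coding \cite{Li}, and the sum-capacity of a Gaussian interference network with many users can be uncomputable at finite SNR \cite{Wyd}. Our statement concerns the first order approximation and identifies the number of users at which it ceases to be decidable.

\section{System Model, Definitions, and Notation}

\subsection{Gaussian Interference Network Model}
Over channel use $t$, Receiver $k\in[K]=\{1,\ldots,K\}$ observes
\begin{equation}
Y_k(t)=\sum_{i=1}^K H_{ki}X_i(t)+Z_k(t),
\end{equation}
where $X_i(t)\in\mathbb R^{M_i}$, $Y_k(t)\in\mathbb R^{N_k}$, and the noise is i.i.d.\ standard Gaussian. The matrices are constant in time and known to all nodes. Each entry is a finite sum of terms $cP^\beta$, with $c,\beta$ real and $P$ the nominal power. Transmitter $i$ maps an independent uniform message for Receiver $i$ to a codeword of length $n$, with average power at most $1$.

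A \emph{parallel network} with $M$ sub-channels is the special case
\begin{equation}
H_{ki}=\operatorname{diag}\big(h_{ki}^{[1]},\ldots,h_{ki}^{[M]}\big),\qquad h_{ki}^{[m]}=g_{ki}^{[m]}\sqrt{P^{\alpha_{ki}^{[m]}}},
\end{equation}
with strengths $\alpha_{ki}^{[m]}\ge0$ and gains $g_{ki}^{[m]}\neq0$. The normalized model of \cite{SunJafar} has gains $\pm1$.

\subsection{GDoF Framework}
Logarithms are to base $2$, and $L=\frac12\log P$. The GDoF region $\mathcal D$ is the set of limits of $R(P)/L$ as $P\to\infty$, where $R(P)$ lies in the capacity region. It is closed and convex. Constants in $O(\cdot)$ depend on neither $P$ nor $n$.

For positive semidefinite matrices, $\Sigma\asymp\Sigma'$ means that $c^{-1}\Sigma\preceq\Sigma'\preceq c\Sigma$ for some constant $c$ and all large $P$. Define
\[
\vol(\Sigma)=\lim_{P\to\infty}\frac{\log\det(I+\Sigma)}{\log P}.
\]
Wherever we use it, the determinant is a ratio of finite sums of powers of $P$, so the limit exists. It is unchanged under $\asymp$.

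\subsection{Chains and Streams}
Let $K=3$. We unroll the hexagon of cross links onto the integers. An odd position $v$ stands for Transmitter $v \bmod 3$, and an even position $w$ stands for Receiver $w\bmod 3$. Subscripts of $H$, $h$ and $\alpha$ are read modulo $3$. The two neighbors of a receiver position are its two interferers.

{\bf Chain:} A chain is an interval of integers $\sigma=[a,b]$ that contains an odd position. Intervals that differ by a shift in $6\mathbb Z$ are the same chain. The \emph{nulling set} of $\sigma$ consists of the even $w$ with $a<w<b$, together with $a-1$ if $a$ is odd, and $b+1$ if $b$ is odd. For $x=(x_v)_{v\in\sigma\text{ odd}}$, let $A_\sigma x$ be the stack of the vectors
\[
H_{w,w-1}x_{w-1}+H_{w,w+1}x_{w+1},\qquad w\text{ in the nulling set},
\]
where $x_v=0$ for $v\notin\sigma$. Define
\begin{equation}\label{eq:Q}
Q_\sigma=(I+A_\sigma^TA_\sigma)^{-1},\qquad\text{so that}\qquad Q_\sigma\preceq I,\quad A_\sigma Q_\sigma A_\sigma^T\preceq I .
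\end{equation}
Beamforming vectors drawn with covariance $Q_\sigma$ are aligned, to within the noise level, at the receivers inside the chain. They arrive at the noise level at the receivers just outside it.

{\bf Stream:} A stream is a pair $(\sigma,u)$ with $u\in\sigma$. Let $\sigma_k=\{u\in\sigma:u\equiv k \bmod 3\}$. The streams with $u\in\sigma_k$ form the set $\mathcal S_k$ of streams at Receiver $k$. Those with $u$ odd are \emph{desired} and form the subset $\mathcal T_k$. The others are \emph{interfering}. Put $v(u)=u$ if $u$ is odd, $v(u)=u+1$ if $u<b$ is even, and $v(u)=u-1$ if $u=b$ is even. Define
\[
E_{\sigma,u}x=H_{u,v(u)}x_{v(u)},\qquad \Sigma_{\sigma,u}=E_{\sigma,u}Q_\sigma E_{\sigma,u}^T .
\]
The signal space occupied by a finite set $B\subset\mathcal S_k$ is
\begin{equation}
r_k(B)=\vol\Big(\sum_{(\sigma,u)\in B}\Sigma_{\sigma,u}\Big).
\end{equation}

{\bf Nondegeneracy:} For $e\in\mathbb Q^{\sigma_k}$, let $\Sigma_\sigma(e)=EQ_\sigma E^T$ with $E=\sum_u e_uE_{\sigma,u}$. For a finite family $W$ of subspaces $W_\sigma\subset\mathbb Q^{\sigma_k}$, let
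\[
r_k(W)=\vol\Big(\sum_\sigma\ \sum_{e\text{ in a basis of }W_\sigma}\Sigma_\sigma(e)\Big).
\]
By the Cauchy--Schwarz inequality, the choice of bases does not matter. The network is \emph{nondegenerate} if, for every $k$ and $W$, some $B\subset\mathcal S_k$ contains at least $\dim W_\sigma$ streams of each $\sigma$ and satisfies $r_k(B)\le r_k(W)$. This excludes accidental cancellations between integer combinations of streams.

\section{GDoF Region for $3$ Users}

Give each chain a weight $\nu_\sigma\ge0$, with finitely many weights nonzero, and write $\nu(B)=\sum_{(\sigma,u)\in B}\nu_\sigma$. Let $\mathcal P$ be the set of $d\in\mathbb R^3$ for which some choice of weights satisfies
\begin{equation}\label{eq:LP}
d_k\le \nu(\mathcal T_k)-\nu(B)+r_k(B),\qquad\forall k\in[3],\ \forall\text{ finite }B\subset\mathcal S_k .
\end{equation}
In words, a user receives the total weight of its desired streams, less the largest amount by which a set of streams overflows the space that it occupies. Let $\mathcal D^*=\mathbb R^3_+\cap\overline{\mathcal P}$.

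\begin{theorem}\label{thm:main}
Consider any $3$ user network, and let $\gamma=\vol(H_{31}H_{31}^T)+\vol(H_{32}H_{32}^T)$.
\begin{itemize}
\item[(a)] For every $d\in\mathcal D$ and integer $\ell\ge2$, the point $(d_1,d_2,d_3-\gamma/\ell)$ satisfies (\ref{eq:LP}) with weights supported on chains with $b-a\le6\ell$. In particular, $\mathcal D\subset\mathcal D^*$.
\item[(b)] If the network is nondegenerate, then $\mathcal D=\mathcal D^*$.
\end{itemize}
\end{theorem}

The proof is in Sections \ref{sec:outer} and \ref{sec:inner}. There are infinitely many chains, but in the following cases long chains contribute only finitely many new variables.

\begin{theorem}\label{thm:finite}
Suppose that the network is parallel, with arbitrary real strengths, or that all exponents of $P$ in its matrices are rational. Then $\mathcal D^*$ is a polytope, given by a finite linear program. If all exponents and coefficients are rational, the program can be computed from them.
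\end{theorem}

The proof is in Section \ref{sec:finite}.

\subsection{Mildness of the Nondegeneracy Condition}
Some condition on the gains is necessary, since rational gains lose degrees of freedom even on a single sub-channel \cite{EO}. For sub-channel $m$ of a parallel network, with the superscript suppressed, define
\[
\tau=\frac{h_{12}h_{23}h_{31}}{h_{21}h_{32}h_{13}},\qquad \eta_k=\frac{h_{kk}\,h_{k+2,k+1}}{h_{k+2,k}\,h_{k,k+1}},\qquad \Delta=\alpha_{12}+\alpha_{23}+\alpha_{31}-\alpha_{21}-\alpha_{32}-\alpha_{13}.
\]

\begin{theorem}\label{thm:mild}
\begin{itemize}
\item[(a)] Fix any matrices $H_{ki}$. The networks $(\lambda_{ki}H_{ki})$, with nonzero scalars $\lambda_{ki}$, all have the same $\mathcal D^*$. They are nondegenerate for almost every $\lambda\in\mathbb R^9$.
\item[(b)] A parallel network is nondegenerate if, for each sub-channel and each $k$, the functions $\tau^j,\ \eta_k\tau^j$ $(j\in\mathbb Z)$ of $P$ are linearly independent over $\mathbb Q$.
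\end{itemize}
\end{theorem}

The proof is in Section \ref{sec:mild}.

{\it Remark:} The condition in (b) holds for \emph{all} strengths when the gains are algebraically independent, and hence for almost all gains. It also holds for \emph{all} gains when, on each sub-channel,
\[
\Delta\ne0\qquad\text{and}\qquad \alpha_{kk}+\alpha_{k+2,k+1}-\alpha_{k+2,k}-\alpha_{k,k+1}\notin\Delta\mathbb Z,\quad k\in[3],
\]
because the functions then have distinct exponents. Thus the model of \cite{SunJafar} is covered for almost all strengths. The condition $\Delta\neq0$ is the analogue of their sufficient condition for invertibility with $3$ users.

\subsection{Parallel Networks}
For parallel networks no determinants are needed. Fix a chain $[a,b]$ and a sub-channel. Start from $\pi_{a+1}=0$ if $a$ is even, or from $\pi_a=\alpha_{a-1,a}$ if $a$ is odd, and set
\begin{equation}\label{eq:rec}
\pi_{v+2}=\big(\alpha_{v+1,v+2}-(\alpha_{v+1,v}-\pi_v)^+\big)^+ .
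\end{equation}
Define $\pi'_v$ by the mirror image of this recursion, starting from $b$. Section \ref{sec:finite} shows that the symbol at position $v$ has power $\asymp P^{-\max(\pi_v,\pi'_v)}$. This gives the following result.

\begin{corollary}\label{cor:par}
For any $M$, any strengths and almost all gains, the GDoF region of a $3$ user parallel network is the polytope $\mathcal D^*$ defined by (\ref{eq:LP}), with
\[
r_k(B)=\sum_{m=1}^M\ \max_{(\sigma,u)\in B}\Big(\alpha^{[m]}_{u,v(u)}-\max\big(\pi^{[m]}_{v(u)},\pi'^{[m]}_{v(u)}\big)\Big)^+ .
\]
\end{corollary}

We call the term inside the outer maximum the \emph{level} of the stream on sub-channel $m$. The following examples assume nondegenerate gains.

\begin{example}
On sub-channel $m$, let all direct strengths be $a_m$ and all cross strengths $b_m$. Chains with two even ends use full power. All other chains have desired levels $(a_m-b_m)^+$ and interfering levels $0$, so their weight may be taken arbitrarily large. By symmetry, suppose that each receiver has full power desired streams of weight $x$ and full power interfering streams of weight $x'$. Then $x'\ge x$, and long chains approach equality. Optimizing (\ref{eq:LP}) over $x$ gives the symmetric GDoF
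\[
\min\Big\{\sum_m a_m,\ \ \sum_m\max(a_m-b_m,b_m),\ \ \frac12\sum_m\big[(a_m-b_m)^++\max(a_m,b_m)\big]\Big\}.
\]
For the sub-channels $(1,\frac12)$ and $(1,1)$, this is $5/4$, while separate coding gives $1$.
\end{example}

\begin{example}
Let $M=3$. On sub-channel 1, $\alpha_{kk}=\alpha_{k,k+1}=1$. On sub-channel 2, $\alpha_{kk}=\alpha_{k,k-1}=1$. On sub-channel 3, all cross strengths are $1$. All other strengths are $0$. Separate coding gives a sum-GDoF of $\frac32+\frac32+0=3$. We show that the optimal value is $4$.

By (\ref{eq:rec}), sub-channel 1 carries only the first symbol of a chain, and only if $a$ is even. Sub-channel 2 carries only the last symbol, and only if $b$ is even. Sub-channel 3 carries all symbols if both ends are even, and none otherwise. Give weight $\frac13$ to each of the nine chains $[w,w+1]$, $[w-1,w]$, $[w,w+4]$ with $w$ even. Then $\nu(B)\le r_k(B)$ for all $B$, and each user obtains $\frac43$.

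For the converse, let $U_k$ be the weight of the desired streams at Receiver $k$ that have a positive level. Let $I_k$ be the weight of the interfering streams, and $I'_k$ the weight of those with level $0$ on sub-channel 3. Three choices of $B$ give $d_k\le U_k$, $d_k\le3-I_k$ and $d_k\le2-I'_k$. Each chain contributes a non-positive amount to $\sum_k(3U_k-2I_k-I'_k)$. Hence $6\sum_kd_k\le24$.
\end{example}

\section{Networks with More Users}

The proof of Theorem \ref{thm:main} uses only one feature of $3$ users. Say that a $K$ user network has \emph{degree two} if each transmitter and each receiver has at most two nonzero cross links. Rings and lines with nearest neighbor interference are examples. Close each path in the graph of cross links into a cycle, using fictitious nodes and zero links, and unroll each cycle onto its own copy of $\mathbb Z$. Chains are again intervals. The streams at Receiver $k$ are the pairs $(\sigma,u)$ in which $u$ is a copy of Transmitter $k$ or of Receiver $k$.

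\begin{corollary}\label{cor:deg}
For any $K$ user network of degree two and almost all scalars $\lambda_{ki}$, the GDoF region of $(\lambda_{ki}H_{ki})$ is $\mathbb R_+^K\cap\overline{\mathcal P}$, where $\mathcal P$ is defined by (\ref{eq:LP}) with $k\in[K]$.
\end{corollary}

One transmitter and one receiver of degree three are enough to rule out any such description.

\begin{theorem}\label{thm:undec}
No algorithm decides, given integer matrices $(G_{ki})_{k,i\in[4]}$ and an integer vector $d$, whether $d$ lies in the GDoF region of the $4$ user network $H_{ki}=\lambda_{ki}\sqrt P\,G_{ki}$. This holds even on instances whose answer is the same for all nonzero scalars $\lambda_{ki}$.
\end{theorem}

By Theorems \ref{thm:main}--\ref{thm:mild}, the same question for $3$ users and almost all $\lambda$ is decidable. Corollary \ref{cor:deg} and Theorem \ref{thm:undec} are proved in Sections \ref{sec:deg} and \ref{sec:undec}.

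\section{Proofs}

\subsection{Outer Bound: Proof of Theorem \ref{thm:main}(a)}\label{sec:outer}

Fix a code of length $n$. In this section random variables are blocks of length $n$, and matrices act on each channel use. For odd $v\in[0,6\ell]$, let $X_v$ be \emph{independent} random codewords of the corresponding transmitters, and put $X_{-1}=X_{6\ell+1}=0$. For even $w\in[0,6\ell]$, let
\[
S_w=H_{w,w-1}X_{w-1}+H_{w,w+1}X_{w+1}+Z_w,
\]
with independent noises. Write $\xi_u=X_u$ for odd $u$, and $\xi_u=S_u$ for even $u$.

Each odd $v$ has two ordered lists:
\begin{align*}
\text{left:}&\quad S_{v-1},S_{v-3},\ldots,S_0,\ X_1,X_3,\ldots,X_v,\\
\text{right:}&\quad S_{v+1},S_{v+3},\ldots,S_{6\ell},\ X_{6\ell-1},X_{6\ell-3},\ldots,X_v .
\end{align*}
For $a\le v\le b$, let $\mathcal L_a$ be the entries that precede $\xi_a$ in the left list, and $\mathcal R_b$ those that precede $\xi_b$ in the right list. Their union $\mathcal O[a,b]$ consists of the $S_w$ with $a<w<b$, all $\xi_u$ with $u<a$ if $a$ is odd, and all $\xi_u$ with $u>b$ if $b$ is odd. It does not depend on which odd $v\in[a,b]$ is used. Define
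\begin{equation}\label{eq:omega}
\omega[a,b]=I\big(\xi_a;\xi_b\,\big|\,\mathcal O[a,b]\big)\ \ge0 .
\end{equation}
The chain rule along the right list gives
\begin{equation}\label{eq:chain}
I(\xi_a;\mathcal R_b|\mathcal L_a)=\sum_{b'\text{ preceding }b}\omega[a,b'].
\end{equation}

\begin{lemma}\label{lem:mass}
For odd $v$, and for even $w$ with $0<w<6\ell$,
\[
\sum_{[a,b]\ni v}\omega[a,b]=H(X_v),\qquad \sum_{[a,b]\ni w}\omega[a,b]=I(X_{w-1},X_{w+1};S_w).
\]
For $w=0$ and $w=6\ell$, the second sum equals $I(X_1;S_0)$ and $I(X_{6\ell-1};S_{6\ell})$, respectively.
\end{lemma}
\proof By the chain rule, the first sum is the mutual information between the two lists of $v$. Both lists contain $X_v$, and they are independent given $X_v$, so this is $H(X_v)$.

For the intervals with $b=w$, use the lists of $v=w-1$. They contribute $I(\xi_{\le w-1};S_w)=I(X_{w-1};S_w)$. For those with $a\le w<b$, use the lists of $v=w+1$. They contribute
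\[
I(\xi_{\le w};\xi_{\ge w+1})=I(\xi_{\le w};X_{w+1})=I(S_w;X_{w+1}|X_{w-1}).
\]
At $w=0$ and $w=6\ell$ only one of the two contributions is present.\hfill\QED

The next lemma links these intervals to the covariances (\ref{eq:Q}). Let $\Sigma\succ0$ be $N_k\times N_k$, let $C$ be a matrix, and let $V=CX_v+N$, where $N$ is independent noise, i.i.d.\ $\mathcal N(0,\Sigma)$. Call an interval $\sigma\ni v$ \emph{covered} if $C(Q_\sigma)_{vv}C^T\preceq\Sigma$.

\begin{lemma}\label{lem:est}
If $\sigma=[a,b]$ is covered, then $I(X_v;V|\mathcal O[a,b])\le nN_k/2$. Moreover,
\begin{equation}\label{eq:source}
I(X_v;V)\le\sum_{[a,b]\ni v\text{ not covered}}\omega[a,b]+O(n\ell).
\end{equation}
\end{lemma}
\proof Write $A=A_\sigma$ and $Q=Q_\sigma$. Let $X$ be the stack of the inputs in $\sigma$, with their means subtracted. From $\mathcal O[a,b]$ we can compute $AX+Z$. The estimate $QA^T(AX+Z)$ of $X$ has error $QX-QA^TZ$. By independence and the power constraints, the covariance of $X$, averaged over time, is at most $I$. The averaged error covariance is therefore at most $Q(I+A^TA)Q=Q$. The Gaussian entropy bound and the concavity of $\log\det$ give
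\[
I(X_v;V|\mathcal O[a,b])\le\frac n2\log\frac{\det(\Sigma+CQ_{vv}C^T)}{\det\Sigma}\le\frac{nN_k}2 .
\]

The left list contains $X_v$, so $I(X_v;V)=\sum_{a\le v}I(\xi_a;V|\mathcal L_a)$. Fix $a$, and let $b$ be the first index in the right list for which $[a,b]$ is covered. Then
\[
I(\xi_a;V|\mathcal L_a)\le I(\xi_a;\mathcal R_b|\mathcal L_a)+I(\xi_a;V|\mathcal O[a,b])\le\sum_{b'\text{ preceding }b}\omega[a,b']+\frac{nN_k}2 .
\]
Here we used (\ref{eq:chain}), and the fact that $V$ is independent of everything else given $X_v$. None of the intervals $[a,b']$ in the sum is covered. If there is no such $b$, use the entire right list in place of $\mathcal R_b$. The second term then vanishes, because that list contains $X_v$. Summing over $a$ proves (\ref{eq:source}).\hfill\QED

Now fix $k$ and $B\subset\mathcal S_k$. Take any odd $v\equiv k$ and any even $w\equiv k \pmod 3$ with $0<v,w<6\ell$. Then $X=(X_v,X_{w-1},X_{w+1})$ and $Y=H_{kk}X_v+S_w$ have the joint law of the three codewords and the output of Receiver $k$. For a sufficiently reliable code, Fano's inequality gives
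\begin{equation}\label{eq:fano}
nR_k\le I(X_v;Y)+O(n)=I(X;Y)-I(X_{w-1},X_{w+1};S_w)+O(n).
\end{equation}
Let $\Sigma=I+\sum_{(\sigma,u)\in B}\Sigma_{\sigma,u}$, and introduce the genie signals
\[
V=H_{kk}X_v+N,\qquad V'=H_{w,w-1}X_{w-1}+H_{w,w+1}X_{w+1}+N',
\]
where $N,N'$ are independent noises, i.i.d.\ $\mathcal N(0,\Sigma)$. Since $Y-V-V'=Z_w-N-N'$,
\begin{equation}\label{eq:cut}
I(X;Y)\le I(X_v;V)+I(X_{w-1};V')+I(X_{w+1};V'|X_{w-1})+\frac n2\log\det(I+2\Sigma).
\end{equation}
Call $[a,b]$ \emph{marked at $u$} if $([a,b],u)\in B$. We bound the three mutual informations in turn.

{\it First term.} Apply (\ref{eq:source}) with $C=H_{kk}$. Intervals marked at $v$ are covered. So this term is at most $O(n\ell)$ plus the total $\omega$ of the intervals that contain $v$ and are unmarked there.

{\it Third term.} Apply (\ref{eq:source}) at position $w+1$ with $C=H_{w,w+1}$. Intervals with $a=w+1$ are covered, by (\ref{eq:Q}) and $\Sigma\succeq I$. Intervals with $a\le w$ that are marked at $w$ are also covered. So this term is at most $O(n\ell)$ plus the total $\omega$ of the intervals with $a\le w<b$ that are unmarked at $w$.

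{\it Second term.} Expand it along the left list of $w-1$ as $\sum_a I(\xi_a;V'|\mathcal L_a)$, and note that $\mathcal L_a=\mathcal O[a,w]$. Since $\Sigma\succeq I$, the signal $V'$ is a stochastically degraded version of $S_w$, so each summand is at most $\omega[a,w]$. If $[a,w]$ is marked at $w$, we instead condition on the independent variable $X_{w+1}$. The summand is then at most $I(X_{w-1};H_{w,w-1}X_{w-1}+N'|\mathcal O[a,w])$, which is at most $nN_k/2$ by Lemma \ref{lem:est}. So this term is at most $O(n\ell)$ plus the total $\omega$ of the intervals with $b=w$ that are unmarked at $w$.

Substitute these bounds into (\ref{eq:fano}) and (\ref{eq:cut}), and use Lemma \ref{lem:mass} for the negative term in (\ref{eq:fano}). We obtain
\begin{equation}\label{eq:key}
nR_k\le\sum_{[a,b]\ni v\text{ unmarked at }v}\omega[a,b]\ -\sum_{[a,b]\text{ marked at }w}\omega[a,b]+\frac n2\log\det(I+2\Sigma)+O(n\ell).
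\end{equation}

Let $\nu_\sigma$ be the sum of $\omega$ over the translates of $\sigma$ in $[0,6\ell]$, divided by $n\ell L$. These weights depend on neither $k$ nor $B$. For $k=1,2$, there are $\ell$ choices of $v$ and $\ell$ choices of $w$. Averaging (\ref{eq:key}) over them gives
\[
R_k/L\le\nu(\mathcal T_k\setminus B)-\nu(B\setminus\mathcal T_k)+r_k(B)+o(1)=\nu(\mathcal T_k)-\nu(B)+r_k(B)+o(1).
\]
For $k=3$ there are $\ell-1$ choices of $w$. In the negative term we replace the factor $1/(\ell-1)$ by $1/\ell$, which only weakens the bound, and we add the positions $w=0,6\ell$. By Lemma \ref{lem:mass}, adding them costs at most $\gamma/\ell+o(1)$.

For fixed $\ell$ there are finitely many weights, and they are bounded by Lemma \ref{lem:mass}. A convergent subsequence as $P\to\infty$ completes the proof.\hfill\QED

\subsection{Achievability: Proof of Theorem \ref{thm:main}(b)}\label{sec:inner}

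As in real interference alignment \cite{Motahari,EO,WSV}, aligned symbols are integers, so that their combinations have little entropy. We use many symbols from a fixed alphabet, each with a random beamforming vector.

Fix weights $\nu$ and an integer $q\ge2$. Take $c_\sigma=\lceil\nu_\sigma L/\log q\rceil$ copies of each chain. For copy $j$, draw $\phi^{\sigma,j}\sim\mathcal N(0,Q_\sigma)$, and draw symbols $s_v^{\sigma,j}$ uniformly from $[q]$ for the odd $v\in\sigma$, all independently. With $\rho=1/\log P$, Transmitter $i$ sends
\[
X_i=\rho\sum_{\sigma,j}\ \sum_{v\in\sigma_i\text{ odd}}\phi_v^{\sigma,j}s_v^{\sigma,j}.
\]
Its average power is $O(\rho^2\log P)$, which is below $1$ for large $P$. The collection $\Phi$ of all the $\phi^{\sigma,j}$ serves as a time sharing variable, and the inputs are independent given $\Phi$. Hence the rates $R_k=I(X_k;Y_k|\Phi)$ are achievable \cite{EGK}.

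For each copy, define effective symbols as follows. Let $z_u=s_u$ if $u$ is odd. Let $z_u=s_{u+1}-s_{u-1}$ if $u<b$ is even, with $s_{a-1}=0$. Let $z_u=s_{u-1}$ if $u=b$ is even. Put
\[
F(z)=\rho\sum_{\sigma,j}\sum_{u\in\sigma_k}z_u^{\sigma,j}E_{\sigma,u}\phi^{\sigma,j},\qquad Y^\circ=F(z)+Z_k .
\]
The effective symbols at Receiver $k$ depend on disjoint sets of the symbols $s$, so they are independent. Each takes fewer than $2q$ values, and each value has probability at most $1/q$.

The difference $Y_k-Y^\circ$ is a sum of blocks of the vectors $\rho A_\sigma\phi^{\sigma,j}$, multiplied by symbols. By (\ref{eq:Q}) and independence across copies, its second moment is $O(1)$. Replacing $Y_k$ by $Y^\circ$ therefore changes the mutual information with $s$ by $O(1)$, with or without conditioning on user $k$'s symbols. Indeed, give the two outputs independent noises. The information that either carries given the other is at most the differential entropy of their difference minus $h(Z_k)$. It follows that
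\begin{equation}\label{eq:rate}
R_k\ge h(Y^\circ|\Phi)-\Big(1+\frac1{\log q}\Big)\nu(\mathcal S_k\setminus\mathcal T_k)\,L-O(1),
\end{equation}
where the second term bounds the entropy of the interfering effective symbols.

Let $z'$ be an independent copy of $z$, and let $e^{\sigma,j}=z^{\sigma,j}-z'^{\sigma,j}\in\mathbb Z^{\sigma_k}$. Every density satisfies $h(p)\ge-\log\int p^2$. With Jensen's inequality, this gives
\begin{align}
h(Y^\circ|\Phi)&\ge-\log\mathbb E\exp\big(-\|F(z)-F(z')\|^2/4\big)-O(1)\notag\\
&=-\log\mathbb E\det\Big(I+\frac{\rho^2}2\sum_{\sigma,j}\Sigma_\sigma(e^{\sigma,j})\Big)^{-1/2}-O(1).\label{eq:coll}
\end{align}
The equality holds because $F(z)-F(z')$ is Gaussian given $z,z'$.

Split the expectation according to the subspaces $W_\sigma=\operatorname{span}_j\{e^{\sigma,j}\}$. For fixed $q$, only finitely many families $W$ occur, and only finitely many bases can be extracted from the $e^{\sigma,j}$. Keeping only the terms of one such basis, we see that the determinant is at least $P^{r_k(W)-o(1)}$.

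A vector in $W_\sigma$ is determined by a suitable set of $\dim W_\sigma$ coordinates. The coordinates of $e^{\sigma,j}$ are independent, and each value has probability at most $1/q$. So the family $W$ occurs with probability at most $\prod_\sigma q^{-c_\sigma(|\sigma_k|-\dim W_\sigma)}$. Substituting into (\ref{eq:coll}),
\begin{align*}
\frac{h(Y^\circ|\Phi)}L&\ge\nu(\mathcal S_k)+\min_W\Big\{r_k(W)-\sum_\sigma\nu_\sigma\dim W_\sigma\Big\}-o(1)\\
&\ge\nu(\mathcal S_k)+\min_B\{r_k(B)-\nu(B)\}-o(1),
\end{align*}
where the last step is nondegeneracy. Insert this into (\ref{eq:rate}), and let first $P$ and then $q$ tend to infinity. Since $\mathcal D$ is closed, it contains the positive part of every $d\in\mathcal P$, and hence it contains $\mathcal D^*$.\hfill\QED

\subsection{Proof of Theorem \ref{thm:finite} and Corollary \ref{cor:par}}\label{sec:finite}

Fix $\sigma=[a,b]$ and an odd $v\in\sigma$. The quadratic form of $((Q_\sigma)_{vv})^{-1}$ is the minimum of $\|x\|^2+\|A_\sigma x\|^2$ with $x_v$ fixed. The variables on the two sides of $v$ can be eliminated separately, so
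\[
((Q_\sigma)_{vv})^{-1}=\Pi_v+\Pi'_v-I\asymp\Pi_v+\Pi'_v .
\]
Here $\Pi$ starts from $\Pi_{a+1}=I$ if $a$ is even, or from $\Pi_a=I+H_{a-1,a}^TH_{a-1,a}$ if $a$ is odd, and
\begin{equation}\label{eq:ric}
x^T\Pi_{v+2}x=\|x\|^2+\min_y\big\{y^T\Pi_vy+\|H_{v+1,v}y+H_{v+1,v+2}x\|^2\big\}.
\end{equation}
The matrices $\Pi'$ are the mirror image. The step (\ref{eq:ric}) preserves both $\preceq$ and $\asymp$, and it has period $6$ in $v$. Also $I\preceq\Pi_v\preceq I+H_{v-1,v}^TH_{v-1,v}$.

On a scalar sub-channel, (\ref{eq:ric}) reads $\Pi_{v+2}=1+h_{v+1,v+2}^2\Pi_v/(\Pi_v+h_{v+1,v}^2)$. Taking exponents gives (\ref{eq:rec}), and with it the formula in Corollary \ref{cor:par}.

We claim that $\Pi_{v+6}\asymp\Pi_v$ once $v-a$ exceeds a constant. In a parallel network, each step of (\ref{eq:rec}) is a translation followed by clipping to a bounded interval. Three steps form a map of the same kind, with translation $\Delta$. Its iterates become constant after finitely many steps.

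For rational exponents, let $v_0$ be the first odd position. The matrix $\Pi_{v_0}$ is one of the two extreme values above, so the sequence $\Pi_{v_0+6j}$ is monotone in $j$. The exponents of its determinants lie in a fixed finite set. Two consecutive matrices therefore have the same determinant exponent. As they are ordered, they are equivalent under $\asymp$, and (\ref{eq:ric}) carries this equivalence to all later positions. This proves the claim. The same holds for $\Pi'$.

Consequently there is an $\ell_0$ such that $\Sigma_{\sigma,u}$ is determined up to $\asymp$ by the residues of $a,u,b$ modulo $6$, together with $\min(u-a,\ell_0)$ and $\min(b-u,\ell_0)$. Call these data the \emph{type} of the stream. Adding to $B$ a stream of a type already present does not change $r_k(B)$. So (\ref{eq:LP}) reduces to finitely many linear inequalities in $d$ and the vector $y$ of total weights of the types.

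Let $y_\sigma$ count the streams of each type in $\sigma$. If $b-a\ge2\ell_0$, then $y_{[a,b+6j]}=y_{[a,b]}+jz$, where $z$ depends only on $a$ and $b$ modulo $6$. The closure of the cone of possible $y$ is thus generated by the $y_\sigma$ with $b-a<2\ell_0+6$ and by at most $36$ vectors $z$. Letting $y$ range over this closed cone and projecting onto $d$ gives a polyhedron. It is closed, and $\mathcal P$ is dense in it, so it equals $\overline{\mathcal P}$. Taking $B$ to be the desired streams of positive weight shows that $d_k\le\vol(H_{kk}H_{kk}^T)$, so $\mathcal D^*$ is bounded. With rational data, every step above is a finite computation with rational functions of a root of $P$.\hfill\QED

\subsection{Proof of Theorem \ref{thm:mild}}\label{sec:mild}

{\it (a)} Let $A,Q,E$ refer to the unscaled network, and $A^\lambda,Q^\lambda,E^\lambda$ to the scaled one. Define Laurent monomials in $\lambda$ by $\gamma_1=1$ and
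\[
\mu_w=\lambda_{w,w-1}\gamma_{w-1}=\lambda_{w,w+1}\gamma_{w+1}\quad(w\text{ even}),\qquad \mu_v=\lambda_{vv}\gamma_v\quad(v\text{ odd}).
\]
With $\Gamma=\operatorname{diag}(\gamma_vI)$, we have $A^\lambda_\sigma\Gamma=\operatorname{diag}(\mu_wI)A_\sigma$ and $E^\lambda_{\sigma,u}\Gamma=\mu_uE_{\sigma,u}$. Hence $Q^\lambda_\sigma\asymp\Gamma Q_\sigma\Gamma$. To compute $r_k$ for the scaled network, we may therefore keep $Q_\sigma$ and replace $E_{\sigma,u}$ by $\mu_uE_{\sigma,u}$. In particular, $r_k(B)$ and $\mathcal D^*$ do not depend on $\lambda$.

The monomials $\mu_u$ with $u\equiv k \pmod 3$ are distinct. Indeed, a shift by $6$ multiplies them by a fixed nonconstant monomial, and only those with odd $u$ involve $\lambda_{kk}$. Choose $\lambda_{ki}(t)=t^{\theta_{ki}}$ with rationally independent $\theta_{ki}$, so that distinct monomials grow at distinct rates as $t\to\infty$.

Given $W$, take an echelon basis of each $W_\sigma$ for this order. Thus each basis vector $e$ has a pivot $p$, the fastest growing position in its support, with $e_p=1$, and the pivots within a chain are distinct. Let $B$ be the set of pivots. Put
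\[
\tilde E_e=\sum_ue_u\frac{\mu_u}{\mu_p}E_{\sigma,u},\qquad f(\lambda,P)=\det\Big(I+\sum_{\sigma,e}\tilde E_eQ_\sigma\tilde E_e^T\Big)=\frac{\sum_\beta c_\beta(\lambda)P^\beta}{g(P)} .
\]
The sum over $\beta$ is finite, $g$ does not depend on $\lambda$, and each $c_\beta$ is a polynomial in the ratios $\mu_u/\mu_p$. The exponent of $f(\lambda,\cdot)$ is $r_k(W)$.

Let $\beta^*$ be the largest $\beta$ with $c_\beta\not\equiv0$. Outside the null set $\{c_{\beta^*}=0\}$, $r_k(W)$ equals $\beta^*$ minus the exponent of $g$. Along $\lambda(t)$, each $\tilde E_e$ tends to $E_{\sigma,p}$. So $f$ tends, coefficient by coefficient, to the determinant that defines $r_k(B)$. Its numerator has no term above $\beta^*$, and therefore $r_k(B)\le r_k(W)$. There are countably many $W$, which proves (a).

{\it (b)} The covariances at the receivers are diagonal. It suffices to show, on each sub-channel, that
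\begin{equation}\label{eq:supp}
e_p\ne0\quad\Longrightarrow\quad\Sigma_{\sigma,p}=O(\Sigma_\sigma(e)).
\end{equation}
The union of the supports of the basis vectors of the $W_\sigma$ then serves as $B$.

Now define $\gamma_1=1$ and $h_{w,w-1}\gamma_{w-1}=-h_{w,w+1}\gamma_{w+1}$, and substitute $x_v=\gamma_v\psi_v$. The form $\|x\|^2+\|A_\sigma x\|^2$ becomes
\[
\mathcal E(\psi)=\sum_v\gamma_v^2\psi_v^2+\sum_{w\text{ in the nulling set}}(h_{w,w+1}\gamma_{w+1})^2(\psi_{w+1}-\psi_{w-1})^2,
\]
with $\psi=0$ outside $\sigma$. This is the energy of a weighted graph on the odd positions of $\sigma$ and one ground vertex. Each edge weight is a constant times a power of $P$. The variance of a linear form $f$ under $Q_\sigma$ is $\max_\psi f(\psi)^2/\mathcal E(\psi)$. We have $E_{\sigma,u}x=\mu_u\psi_{v(u)}$, where $\mu_u=h_{u,v(u)}\gamma_{v(u)}$. Up to signs and a common factor, the $\mu_u$ with $u\in\sigma_k$ are distinct members of the list $\tau^j,\eta_k\tau^j$.

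Let $\kappa$ be the largest number such that $v(p)$ is joined to the ground by edges whose weights have exponent at least $\kappa$. Then $\psi_{v(p)}^2=O(P^{-\kappa})\mathcal E(\psi)$ for all $\psi$, so $\Sigma_{\sigma,p}=O(\mu_p^2P^{-\kappa})$.

Next let $\psi$ be the indicator of the component of $v(p)$ in the graph of edges with exponent greater than $\kappa$. This component excludes the ground, and $\mathcal E(\psi)=O(P^\kappa)$. The value $\sum_ue_u\mu_u\psi_{v(u)}$ is a rational combination of the $\mu_u$ in which $\mu_p$ appears. By linear independence, the terms with the same exponent as $\mu_p$ do not cancel. For large $P$, its magnitude is therefore at least a positive constant times $|\mu_p|$. Thus $\Sigma_\sigma(e)$ is at least a positive constant times $\mu_p^2P^{-\kappa}$, which proves (\ref{eq:supp}).\hfill\QED

\subsection{Proof of Corollary \ref{cor:deg}}\label{sec:deg}
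Carry out the construction of Section \ref{sec:outer} independently on each cycle, using $\ell$ periods. Inequality (\ref{eq:key}) holds for any copy $v$ of Transmitter $k$ and any interior copy $w$ of Receiver $k$, whether or not they lie on the same cycle. Averaging again loses $O(1/\ell)$. Section \ref{sec:inner} is unchanged, since Transmitter $k$ is not adjacent to Receiver $k$, and distinct copies of a receiver have disjoint neighbors. The proof of Theorem \ref{thm:mild}(a) is also unchanged, once the added zero links are given scalars of their own.\hfill\QED

\subsection{Proof of Theorem \ref{thm:undec}}\label{sec:undec}

Kharlampovich \cite{Kh} constructed a finitely presented solvable group $\mathsf G$ with undecidable word problem. The idea of using it through approximate matrix representations is due to K\"uhne and Yashfe \cite{KY}. We first turn a word into a list of linear tests.

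\begin{lemma}\label{lem:tests}
From a word $w$ in the generators of $\mathsf G$, one can compute integer row vectors $C_j,C'_j$ $(j\in[J])$ of a common length $D$, and a projection $F$ onto two of the $D$ coordinates, with the following properties.
\begin{itemize}
\item[(a)] Suppose that $\mathcal A$ is a nonzero abelian group, and that a subgroup $U\subset\mathcal A^D$ satisfies $FU=\mathcal A^2$ and $C_j(U\cap\ker C'_j)=0$ for all $j$. Then $w\ne1$ in $\mathsf G$.
\item[(b)] If $w\ne1$, then for each $\epsilon>0$ there are an $m$ and a subspace $U\subset(\mathbb R^m)^D$ of dimension $2m$ such that $FU=(\mathbb R^m)^2$ and $\dim C_j(U\cap\ker C'_j)\le\epsilon m$ for all $j$.
\end{itemize}
\end{lemma}
\proof Present $\mathsf G$ as a monoid with relations $r=1$, and add six letters $a_i,b_i$, $i\in[3]$. Let $\mathcal F$ consist of the noncommutative polynomials $r-1$ and $1-\sum_ia_i(w-1)b_i$. Take a coordinate $x_u$ for each suffix $u$ of a word occurring in $\mathcal F$, writing $x$ for the coordinate of the empty word. Take also a coordinate $y$, and a coordinate $y_s$ for each letter $s$. Let $F$ select $(x,y)$. The tests ``$C'_j=0\Rightarrow C_j=0$'' are
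\[
x=0\Rightarrow x_u=0,\qquad y=0\Rightarrow y_s=0,\qquad x_u=y\Rightarrow x_{su}=y_s,\qquad 0=0\Rightarrow\sum_uf_ux_u=0,
\]
where the last ranges over $f=\sum_uf_uu\in\mathcal F$.

(a) The first two families of tests make $x_u$ an additive function of $x$, and give $y_s=T_sy$ for endomorphisms $T_s$ of $\mathcal A$. The third gives $x_u=T_ux$, where $T_u$ is the product along $u$. The fourth gives $f(T)=0$ for all $f\in\mathcal F$. Thus $T$ represents $\mathsf G$. If $w=1$, the last polynomial shows that the identity map of $\mathcal A$ is zero, a contradiction.

(b) Solvable groups are amenable, so there are finite sets $\Omega\subset\mathsf G$ for which $|s\Omega\setminus\Omega|/|\Omega|$ is arbitrarily small for all generators $s$. Let $m=|\Omega|$. Let $T_s$ send the basis vector $e_g$ of $\mathbb R^\Omega$ to $e_{sg}$ if $sg\in\Omega$, and to $0$ otherwise. Each of the finitely many relevant words acts by translation on all but an arbitrarily small fraction of the $e_g$. We may therefore assume that each $T_r-I$ has rank at most $\epsilon m$. The pairs $(g,wg)$ form disjoint paths and cycles without loops, so we may also assume that $T_w-I$ has rank at least $m/3$. Then $T_{a_i},T_{b_i}$ can be chosen so that the last polynomial vanishes. Define $U$ by $x_u=T_ux$ and $y_s=T_sy$.\hfill\QED

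{\bf The network.} Transmitters $1,2,3$ have inputs $X_i\in(\mathbb R^D)^J$, and Transmitter 4 has an input $X_4\in\mathbb R^D$. Each also has an input $X'_i$ heard only by its own receiver. Let $\mathsf B$ embed $\mathbb R^D$ as the first block. Let $\mathsf S$ move block $j$ to block $j+1$, discarding the last. Let $C=\operatorname{diag}(C_j)$ and $C'=\operatorname{diag}(C'_j)$. Before multiplication by $\sqrt P$ and addition of noise, Receiver $k\le3$ observes $(X_k,\ X'_k+I_k)$, where
\[
I_1=X_2+X_3+\mathsf BX_4,\qquad I_2=X_3+X_1,\qquad I_3=X_1+\mathsf SX_2,
\]
and Receiver 4 observes $(FX_4,\ C'X_1,\ X'_4+CX_1)$. We show that
\[
d=(JD,\,JD,\,JD,\,J+2)\in\mathcal D\quad\Longleftrightarrow\quad w\neq1 .
\]
The graph of nonzero links between transmit blocks and receive blocks is a forest. So the scalars $\lambda_{ki}$ can be removed by rescaling blocks. This changes powers and noise variances by constant factors, which affects none of the steps below. We therefore take $\lambda_{ki}=1$.

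{\bf If $w\ne1$, then $d\in\mathcal D$.} Take $U$ from Lemma \ref{lem:tests}(b), and code over $m$ channel uses. Let $X_4$ be Gaussian on $U$, let $X_1,X_2,X_3$ be Gaussian on $U^J$, and let the $X'_i$ be white. Each $I_k$ lies in $U^J$. After projecting out the interference, user $k\le3$ has $2Jm+(JD-2J)m$ dimensions, and user 4 has at least $2m+J(1-\epsilon)m$. Let $\epsilon\to0$.

{\bf If $d\in\mathcal D$, then $w\ne1$.} Take a sequence of reliable codes that achieves $d$ as $P\to\infty$. Call a quantity \emph{negligible} if it is $o(nL)$, and write $\lesssim$ for an inequality up to a negligible term. From now on, $X_i$ denotes the integer vector $\lfloor\sqrt PX_i^n\rfloor$, and the $I_k$ are formed from these vectors. If an integer vector is perturbed by bounded entries and by Gaussian noise, the differential entropy of the result is its entropy plus $O(n)$. Fano's inequality therefore gives
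\begin{align*}
nR_k&\lesssim H(X_k)+JD\,nL-H(I_k),\qquad k\le3,\\
nR_4&\lesssim H(FX_4)+J\,nL-H(CX_1|C'X_1).
\end{align*}
Since $H(FX_4)\lesssim2nL$, it follows that
\begin{gather}
H(FX_4)\gtrsim2nL,\qquad H(CX_1|C'X_1)\lesssim0,\label{eq:four}\\
H(X_2)\le H(I_1)\lesssim H(X_1)\le H(I_3)\lesssim H(X_3)\le H(I_2)\lesssim H(X_2).\label{eq:loop}
\end{gather}

For sequences of integer random vectors, write $\zeta\prec X$ if $I(\zeta;\zeta+X)=H(\zeta+X)-H(X)$ is negligible, with $X$ taken independent of $\zeta$. By data processing, this relation is preserved when an integer matrix is applied to both sides. It is transitive, because for independent variables
\[
H(\zeta+Y)\le H(\zeta+X+Y)\le H(X+Y)+I(\zeta;\zeta+X).
\]
All entropies in (\ref{eq:loop}) agree up to negligible terms. Hence $X_1\prec X_3\prec X_2\prec X_3\prec X_1$, $\mathsf SX_2\prec X_1$ and $\mathsf BX_4\prec X_2$. With $X=X_1$, we obtain
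\[
X\prec X,\qquad \mathsf SX\prec X,\qquad \mathsf BX_4\prec X .
\]

The sequences $\zeta\prec X$ on a fixed atomless probability space form a group. To see this, let $\tilde X$ be an independent copy of $X$. Whatever the joint law of $\zeta,\zeta'\prec X$,
\[
I(\zeta,\zeta';\zeta+X,\zeta'+\tilde X)\le I(\zeta;\zeta+X)+I(\zeta';\zeta'+\tilde X)\lesssim0 .
\]
So $H(\zeta+\zeta'+X)\le H(\zeta+\zeta'+X+\tilde X)\lesssim H(X+\tilde X)\lesssim H(X)$. For negatives, the entropic Ruzsa triangle inequality \cite{Tao} gives $H(X-\tilde X)\le2H(X+\tilde X)-H(X)$. Hence $-\zeta\prec-X\prec X$.

Let $\mathcal A$ be the group of sequences of $\mathbb Z^n$-valued random variables whose norm is surely $O(\sqrt{nP})$, modulo the subgroup of those with negligible entropy. It is nonzero. Let $U\subset\mathcal A^D$ be the subgroup of classes of those $\zeta$ with $\mathsf B\zeta\prec X$. We verify the two hypotheses of Lemma \ref{lem:tests}(a).

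{\it The tests hold.} If $\mathsf B\zeta\prec X$, then $\chi=\mathsf S^{j-1}\mathsf B\zeta\prec X$. Therefore
\begin{align*}
H(C_j\zeta|C'_j\zeta)=H(C\chi|C'\chi)&\le H\big(C(\chi+X)\,\big|\,C'(\chi+X)\big)\\
&\lesssim H(CX,C'X)-H(C'X)\lesssim0,
\end{align*}
by (\ref{eq:four}). So if $C'_j\zeta$ is zero in $\mathcal A$, then so is $C_j\zeta$.

{\it $F$ is onto.} The negligible quantity $I(\mathsf BX_4;\mathsf BX_4+X)$ is the average, over the values $x$ of $X_4$, of the divergence from the law of $\mathsf Bx+X$ to that of $\mathsf BX_4+X$. By Markov's inequality, there is a set $\mathcal X$ of values, of probability $p\ge\frac12$, on which this divergence is uniformly negligible and $\|x\|=O(\sqrt{nP})$. Mutual information is at most the largest divergence to any fixed law. So \emph{every} $\mathcal X$-valued $\zeta$ satisfies $\mathsf B\zeta\prec X$. The power constraint gives
\[
H(FX_4)\le p\log|F\mathcal X|+(1-p)\,2nL+O(n),
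\]
and (\ref{eq:four}) then yields $\log|F\mathcal X|\gtrsim2nL$.

Let $\xi$ represent an element of $\mathcal A^2$, with values in a ball of radius $O(\sqrt{nP})$. As in Ruzsa's covering lemma, choose a maximal set of integer points $t$ in this ball for which the translates $t+F\mathcal X$ are disjoint. The translates lie in a ball with $2^{2nL+O(n)}$ integer points, so the logarithm of their number is negligible. By maximality, $\xi=t+F(\zeta-\zeta')$, where $t,\zeta,\zeta'$ are functions of $\xi$ and $\zeta,\zeta'$ take values in $\mathcal X$. The variable $t$ has negligible entropy, so the class of $\xi$ lies in $FU$.

Lemma \ref{lem:tests}(a) now gives $w\neq1$. An algorithm for membership in $\mathcal D$ would thus solve the word problem of $\mathsf G$.\hfill\QED

\section{Discussions}
For nondegenerate $3$ user networks, alignment chains play the role that common and private messages play for $2$ users. They give the GDoF region, an optimal way to code across sub-channels, and a finite test for separability, since one can compare $\mathcal D^*$ with the sum of the polytopes of the individual sub-channels. For arbitrary matrices, no decidable characterization exists with $4$ users.

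Two questions are not settled here. For degenerate gains we obtain only the outer bound. Also, the networks in Theorem \ref{thm:undec} are not diagonal, so the theorem does not determine whether $4$ user \emph{parallel} networks are undecidable.

\end{document}
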